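# CUTOFF IN THE CONDENSED REGIME OF A DISORDERED QUEUEING NETWORK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approach to equilibrium of a closed Jackson network, that is, a constant-rate zero-range process with site-dependent rates on an arbitrary directed graph. Above a critical load the slowest site carries a condensate of $M$ particles. We prove that, up to an explicit error, the total variation mixing time equals $M\max_k R_k/\delta_k$. Here $R_k$ is the effective resistance between $k$ and the slowest site, and $\delta_k$ is the difference of their rates. For i.i.d. rates with a power-law edge and supercritical density, cutoff follows on every sequence of bounded-degree or vertex-transitive graphs. On transitive graphs the profile is Gaussian when the edge exponent is below 3. On the cycle we obtain extremal limit laws for the mixing time, and answer a question of Barma and Jain.

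*2020 Mathematics Subject Classification.* Primary 60K35. Secondary 60J27, 60K25, 60K37, 60G70.

*Keywords:* Jackson network, zero-range process, condensation, cutoff, effective resistance, extremal order statistics.

## 1. Introduction

Conserved particles in an inhomogeneous medium may *condense*: beyond a critical density, all additional mass collects at the slowest site. This is the bottleneck of a closed queueing network [MY], and the empty road ahead of the slowest car in single-lane traffic ([KF], [Eva]). The equilibrium theory is well understood, because the stationary law has product form. There is also a rigorous dynamical theory on the infinite lattice, covering hydrodynamics, convergence to the critical state and platoon formation ([BFL], [AFGL], [SK], [BMRS]). Much less is known about the time a finite system needs to build its condensate.

On the cycle this question has been studied heuristically. Suppose there are $n$ sites with i.i.d. rates, whose distribution function vanishes like a power $\gamma>1$ at its lower edge. For driven dynamics the predicted relaxation time is $n^{1+1/\gamma}$ ([KF], [JB]). For symmetric dynamics, Barma and Jain [BJ] predicted $n^{2+1/\gamma}$ when $\gamma>2$, by estimating the current between the two slowest sites. Their effective diffusion constant vanishes for $\gamma<2$. They suggested that the exponent may be different there, and left this as an open problem.

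Sharp mixing results for zero-range processes have mostly concerned identical sites and special geometries. The order of the spectral gap at unit rate was found in [Mor] and [HS1]. *Cutoff*, an abrupt fall of the distance to equilibrium from 1 to 0, was proved on the complete graph in [MS], [HS2] and [Tra]. On the symmetric cycle it is tied to cutoff for exclusion [Lac], which has recently been extended to general geometries [HKS]. Totally asymmetric exclusion on the cycle has no cutoff [SS]. For open Jackson networks with general routing there are spectral estimates ([IT], [LS]). The rapidly mixing samplers of [KM] for closed networks are auxiliary chains, not the queueing dynamics.

In this paper we determine the mixing time in the condensed regime for arbitrary routing, reversible or not.

Let $V$ be a set of $n\ge2$ sites, with weights $c(i,k)\ge0$ for $i\ne k$. We assume that the weights define a strongly connected directed graph and are balanced:
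$$c_i:=\sum_kc(i,k)=\sum_kc(k,i).$$
There are $m$ particles, and each nonempty site $i$ sends a particle to $k$ at rate $\omega_ic(i,k)$, where $\omega_i>0$. Every irreducible closed network of exponential single servers has this form: take for $c$ the stationary flow of the routing chain. The stationary law is
$$\pi_m(\eta)\propto\prod_i\omega_i^{-\eta(i)},\qquad |\eta|:=\sum_i\eta(i)=m$$
([Kel], Chapter 2). Let $t_{\rm mix}(\eta;\varepsilon)$ be the first time at which the process started from $\eta$ is within $\varepsilon$ of $\pi_m$ in total variation, and let $t_{\rm mix}(\varepsilon)$ be its maximum over $\eta$. We write $d(t)$ for the worst-case distance at time $t$.

We assume that $\omega_i$ has a unique minimum $\omega=\omega_o$. For $k\in V^\circ=V\setminus\{o\}$ put
$$\delta_k=\omega_k-\omega,\qquad \rho_k=\omega/\delta_k,\qquad\text{and let}\qquad M=m-\sum_{k\ne o}\rho_k.$$
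The *routing chain* has transition probabilities $p(i,k)=c(i,k)/c_i$. It defines the effective resistance by
$$1/R(i,k)=c_i\,\mathbb P_i(\text{the chain hits }k\text{ before returning to }i).$$
Set $R_k=R(o,k)$, $R=\max_kR_k$, and
$$\kappa_k=R_k/\delta_k,\qquad \kappa=\max_k\kappa_k.$$
Throughout, $j$ is a site with $\kappa_j=\kappa$. Errors are expressed through
$$a=R/\kappa,\qquad B=\sum_{k\ne o}(1+\rho_k)\min\{1,a/\delta_k\},\qquad \Lambda=1+\log(nmc_oR).$$

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a constant $C$, depending only on $\varepsilon$, such that every network with $M\ge CB\Lambda$ satisfies*
$$|t_{\rm mix}(\varepsilon)-\kappa M|\le C\kappa\left(\sqrt{MB\Lambda}+B\Lambda^3\right).$$
*In particular, there is cutoff at time $\kappa M$ along any sequence with $M/(B\Lambda^3)\to\infty$.*

**Theorem 2.** *Consider a sequence of networks with $M>0$ and $\kappa_k\le(1-\vartheta)\kappa$ for all $k\ne o,j$, where $\vartheta\in(0,1)$ is fixed. Let $W^2=M(1+2\rho_j)$, and assume $B\Lambda^3+\sqrt{M\Lambda}=o(W)$. Then, for every fixed $x$,*
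$$d\big(\kappa(M+xW)\big)\to\Phi(-x),$$
*where $\Phi$ is the standard normal distribution function.*

For random rates we impose condition (a) on the disorder, and one of (b), (b′) on the deterministic weights.

- (a) The $\omega_i$ are i.i.d. on $[b,\infty)$, with $b>0$, and $\mathbb P(\omega_i\le b+x)\sim Ax^\gamma$ as $x\downarrow0$, where $A>0$ and $\gamma>1$. Moreover $m/n\to\lambda>\lambda_c:=\mathbb E[b/(\omega_i-b)]$.
- (b) For a fixed $K$, all $c_i$ are at most $K$ and all nonzero weights are at least $1/K$.
- (b′) The weighted graph is vertex-transitive, and $c_oR\le n^K$ for a fixed $K$.

Connected graphs of bounded degree with unit weights satisfy (b), and connected transitive graphs of any degree satisfy (b′). The mixing time is now a function of the disorder.

**Theorem 3.** *Assume (a), and either (b) or (b′). Then, for every $\varepsilon\in(0,1)$,*
$$\frac{t_{\rm mix}(\varepsilon)}{(\lambda-\lambda_c)\,n\kappa}\to1$$
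*in probability as $n\to\infty$. If (b′) holds and $\gamma<3$, then also $d(\kappa(M+xW))\to\Phi(-x)$ in probability, for every $x$.*

On the cycle, take $c(i,i+1)=c_+$ and $c(i+1,i)=c_-$. The occupation numbers are then the headways of an exclusion process with particlewise disorder. Call a deterministic sequence of initial states *flat* if $\sum_{i\in I}(\eta(i)-\lambda)=o(n)$ uniformly over arcs $I$. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit Poisson process on $(0,\infty)$, and put $Z_k=A^{-1/\gamma}(\Gamma_k^{1/\gamma}-\Gamma_1^{1/\gamma})$. Let the $\Theta_k$ be uniform on $(0,1)$, independent of each other and of this process.

**Theorem 4.** *Assume (a), and let $\eta$ be flat. There is cutoff both in the worst case and from $\eta$. If $c_+>c_-\ge0$, then*
$$\frac{t_{\rm mix}(\varepsilon)}{n^{1+1/\gamma}}\xrightarrow{d}\frac{\lambda-\lambda_c}{c_+-c_-}\cdot\frac1{Z_2},\qquad
\frac{t_{\rm mix}(\eta;\varepsilon)}{n^{1+1/\gamma}}\xrightarrow{d}\frac{\lambda-\lambda_c}{c_+-c_-}\max_{k\ge2}\frac{\Theta_k}{Z_k}.$$
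*If $c_+=c_-=1$, then*
$$\frac{t_{\rm mix}(\varepsilon)}{n^{2+1/\gamma}}\xrightarrow{d}(\lambda-\lambda_c)\max_{k\ge2}\frac{\Theta_k(1-\Theta_k)}{Z_k},$$
*and $t_{\rm mix}(\eta;\varepsilon)/t_{\rm mix}(\varepsilon)\to1/2$ in probability.*

Thus the predicted exponents hold for all $\gamma>1$, including the range left open in [BJ].

The formula $\kappa M$ is a version of Ohm's law. A site carrying a large pile works at full speed, and acts as a terminal held at potential $\omega_k$. A pile at $k$ therefore drains into $o$ at rate $\delta_k/R_k$. The background absorbs $\sum\rho_k$ particles comparatively quickly, so only $M$ remain to be drained.

The proof does not establish local equilibrium. Instead we hold the excess particles back and release them as Poisson streams. A convexity property shows that this can only slow the system down, and the slowed system again has a product-form stationary law. We do not treat subcritical densities, and we do not know the profile for $\gamma\ge3$.

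Section 2 removes the slowest site and introduces the resulting open networks. Section 3 contains the comparison inequalities, and Section 4 applies them to the draining of piles and the filling of the background. Theorems 1 and 2 are proved in Section 5, and Theorems 3 and 4 in Section 6.

## 2. Set-up and notation

Until Section 6 we assume $M\ge CB\Lambda$ with $C$ large. Constants $C$ may change from line to line. They depend on fixed parameters such as $\varepsilon$ and $\vartheta$, but not on the network.

A quantity is *negligible* if it can be made smaller than any prescribed power of $e^{-\Lambda}$ by taking the constants large enough. Since $n$, $m$, $B$ and $c_oR$ lie in $[1,e^\Lambda]$, a negligible quantity remains so after multiplication by fixed powers of them.

Let $\delta=\min_k\delta_k$. Then $\delta\le\delta_j\le a$, so $B\ge1+\omega/\delta$ and $\rho_k\le(\omega/\delta)\min\{1,a/\delta_k\}$. Hence
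$$1+\rho_k\le B,\qquad \omega/a\le B,\qquad \omega c_o\kappa\le Bc_oR,\qquad \sum_k\rho_k(1+\rho_k)\le B^2.\tag{2.1}$$

**Open networks.** Let $O$ be $\{o\}$ or $\{o,j\}$, and let $D=V\setminus O$. In the *open network on $D$ with arrival rates $\alpha$*, particles move as before, vanish on reaching $O$, and arrive at $k\in D$ at rate $\alpha_k$.

Let $c_kg(i,k)$ be the expected number of visits to $k$ before $O$ by the routing chain started at $i$, and put $(G\alpha)_k=\sum_i\alpha_ig(i,k)$. The *potential* $\varphi=G\alpha$ is the unique solution of
$$c_k\varphi_k=\alpha_k+\sum_{i\in D}\varphi_ic(i,k),\qquad k\in D.\tag{2.2}$$
When $0\le\varphi_k<\omega_k$ for all $k$, let $\nu_\varphi$ be the product of geometric laws on $\{0,1,\dots\}$ with means $r_k=\varphi_k/(\omega_k-\varphi_k)$. Jackson's theorem ([Kel], Chapter 2) states that $\nu_\varphi$ is then stationary.

Let $h_k(i)$ be the probability that the routing chain started at $i$ hits $k$ before $o$. By balance, $\sum_{i,l}c(i,l)(h_k(l)-h_k(i))=0$. Only $i=o,k$ contribute, so $R(o,k)=R(k,o)$. For $O=\{o\}$ it follows that
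$$g(i,k)=R_kh_k(i)\le R_k\le\kappa\min\{a,\delta_k\}.\tag{2.3}$$
For $O=\{o,j\}$ the function $g$ is smaller still.

Put $q_k=c(o,k)$. For $O=\{o\}$, balance gives $Gq\equiv1$. The *basic open network* has $O=\{o\}$ and $\alpha=\omega q$. It is the original network with an inexhaustible supply at $o$. Its potential is the constant $\omega$, and we denote its stationary law by $\nu$.

Restricted to $V^\circ$, the law $\pi_m$ is $\nu$ conditioned on having at most $m$ particles. The factor belonging to the extreme parameter has thus been taken out of the product. See [MY] for the static theory, and [GTW, Section 4] for the same separation in a disordered growth model.

For $K\ge1$ and $0<\beta\le1$, call $\varphi\ge0$ *$(K,\beta)$-regular* if
$$\omega-a\le\varphi_k\le\omega+\min\{Ka,(1-\beta)\delta_k\},\qquad k\in D.$$
We say simply *regular* when $K$ and $\beta$ are fixed constants.

**Lemma 2.1.** *Let $\varphi$ be $(K,\beta)$-regular and $B'=KB/\beta$. Then $\sum_{k\in D}|r_k-\rho_k|\le B'$. Sample from $\nu_\varphi$, keep each particle independently with a probability depending on its site, and let $X$ be the number kept. Then*
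$$\mathbb E\exp\big(\pm(X-\mathbb EX)/(10B')\big)\le2.$$

*Proof.* We have $r_k-\rho_k=(1+\rho_k)(\varphi_k-\omega)/(\omega_k-\varphi_k)$. The last ratio is at most $(K/\beta)\min\{1,a/\delta_k\}$ in absolute value, which proves the first claim. With (2.1), it gives $\sum r_k(1+r_k)\le5B'^2$.

A thinned geometric variable is geometric. A geometric variable with mean $r$ has log-moment generating function $-\log(1-r(e^\theta-1))$. This is at most $r\theta+2r(1+r)\theta^2$ when $|\theta|\max\{1,r\}\le1/4$. Take $\theta=\pm1/(10B')$ and sum over sites. ∎

In particular, $\nu(|\xi|\ge m-1)$ is negligible, and so is the distance between $\pi_m$ and $\nu$ on $V^\circ$.

We construct all processes from the same clocks. The clock at $i$ rings at rate $\omega_ic_i$, and each ring carries a destination with law $p(i,\cdot)$. The rings at $o$ provide the arrivals of the basic open network. This coupling is monotone in the initial state and in the arrivals. A ring is *spare* if it finds its site empty.

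## 3. Preliminary lemmas I: delaying particles

We use second-class particles in the following form. A *guest* follows an independent path of the routing chain, and makes each step at the next spare ring of the site where it stands. In an open network it vanishes on reaching $O$. If the guest starts at $i$ at time 0 and is at $X_t$ at time $t$, then $\eta_t+e_{X_t}$ is a copy of the process started from $\eta_0+e_i$. Here $e_k$ is a unit vector, and $e_k=0$ for $k\in O$ in an open network.

Fix the guest's path. By induction on the steps, the guest can only be slowed down by starting later, or by adding particles to its environment, which removes spare rings.

In this section we fix an open network, with semigroup $P_t$. Write $\nabla_if(\eta)=f(\eta+e_i)-f(\eta)$. Let $\mathcal C$ be the class of functions $f$ such that, for all $i\in D$,
$$0\le\nabla_if\le1,\qquad \nabla_if(\eta)\text{ is nondecreasing in }\eta,\qquad \nabla_if\ge\sum_kp(i,k)\nabla_kf.$$
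The middle condition is directional convexity [MeS]. The last expresses the monotonicity of Jackson networks under delays (compare [BF]).

**Lemma 3.1.** *If $f\in\mathcal C$, then $P_tf\in\mathcal C$, and $P_tf(\eta+y)\le\mathbb E_\eta f(\eta_t+y)$ for every configuration $y$.*

*Proof.* We have $\nabla_iP_tf(\eta)=\mathbb E\,\nabla_{X_t}f(\eta_t)\in[0,1]$. Condition on the environment, including its spare rings. Then $k\mapsto\nabla_kf(\eta_t)$ is a fixed function, and along the guest's path it is a bounded supermartingale. The number of steps made by time $t$ is a stopping time for the path. By optional stopping, speeding up the guest can only decrease the conditional expectation.

Comparison with a guest that makes its first step at once gives the third condition for $P_tf$. For the second, run guests with the same path in environments $\eta_t\le\eta'_t$, and use also $\nabla_kf(\eta_t)\le\nabla_kf(\eta'_t)$.

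Comparison with a guest that never moves gives the stated inequality for $y=e_i$. Since $f(\cdot+e_i)\in\mathcal C$, the general case follows by induction. ∎

The expected number of particles $F_t(\eta)=\mathbb E_\eta|\eta_t|$ therefore belongs to $\mathcal C$. So does
$$\Delta_t(\eta)=F_t(\eta)-F_t(0),$$
the expected number of discrepancies between the processes started from $\eta$ and from the empty state. It is nonincreasing in $t$. Since $F_t(0)$ is nondecreasing in $t$, we also have $\Delta_{s+t}\le P_s\Delta_t$.

**Lemma 3.2.** *Let $\xi,z$ be configurations, let $s>0$, and suppose that $\psi=G(\alpha+z/s)$ satisfies $\psi_k<\omega_k$ for all $k\in D$. Then, for $f\in\mathcal C$ and $t,t'\ge0$,*
$$P_{t'+t}f(\xi+z)\le\Delta_{t'}(\xi)+\mathbb Ef(\xi'+y).$$
*Here $\xi'\sim\nu_\psi$, and the $y(k)$ are independent Poisson variables with means $(1-t/s)^+z(k)$, independent of $\xi'$. In particular,*
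$$\Delta_{t'+s+t}(\xi+z)\le\Delta_{t'}(\xi)+\nu_\psi(\Delta_t).\tag{3.1}$$

*Proof.* Let $\zeta$ be the state at time $t'$ of the process started empty. By Lemma 3.1 applied to $P_tf$, and since $\nabla_iP_tf\le1$,
$$P_{t'+t}f(\xi+z)\le\mathbb E_\xi P_tf(\xi_{t'}+z)\le\Delta_{t'}(\xi)+\mathbb EP_tf(\zeta+z).$$
The function $P_tf$ is convex in each coordinate. By Jensen's inequality, the last term can only increase if the $z(k)$ are replaced by independent Poisson variables with the same means.

Give each of these Poisson particles an independent uniform release time in $[0,s]$, and freeze it until then. Applying Lemma 3.1 between successive release times shows that this can again only increase the expectation.

The released particles form additional Poisson arrivals with rates $z/s$. Those still frozen at time $t$ form the independent vector $y$. Since $\zeta$ is stochastically below $\nu_\psi$, the active particles remain stochastically below $\nu_\psi$ at all times. This proves the first inequality. For (3.1), use $\Delta_{t'+s+t}\le P_{t'+s}\Delta_t$. ∎

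Let $Q_t(i,\xi)=\nabla_iF_t(\xi)$. This is the probability that a guest started at $i$ is still present at time $t$.

**Lemma 3.3.** *Suppose $v\ge0$, and that $\varphi=G\alpha$ and $\psi=G(\alpha+v)$ are regular. Then, uniformly in $t$,*
$$\nu_\varphi\Big(t\sum_iv_iQ_t(i,\xi)>CB\Lambda\Big)\quad\text{is negligible.}$$

*Proof.* Couple stationary processes $\xi_t\le\xi'_t$ with arrival rates $\alpha$ and $\alpha+v$. Add the extra arrivals during $[0,t]$ one at a time. An arrival at $i$ acts as a guest that starts late, in an environment at least as large as $\xi$. It therefore contributes at least $Q_t(i,\xi_0)$ to the expected number of particles. Hence
$$t\sum_iv_iQ_t(i,\xi_0)\le\mathbb E\big[\,|\xi'_t|-|\xi_t|\ \big|\ \xi_0\big].$$
By Lemma 2.1 and Cauchy–Schwarz, $\mathbb E\exp((|\xi'_t|-|\xi_t|)/(CB))\le3$. Apply the conditional Jensen inequality and Markov's inequality. ∎

**Lemma 3.4.** *If $\varphi=G\alpha$ is regular, then $\nu_\varphi(\Delta_{t_0})$ is negligible for*
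$$t_0=C\kappa B\Lambda^2.$$
*This remains true if $\Delta_{t_0}$ refers to a network with smaller arrival rates.*

*Proof.* Let $\varphi$ be $(K,\beta)$-regular and take $v=\beta e_i/(2\kappa)$. By (2.3), $G(\alpha+v)$ is $(K+1,\beta/2)$-regular. Lemma 3.3 and a union bound give $\max_iQ_s(i,\xi)\le1/2$ for $s=C\kappa B\Lambda$, outside a set of negligible $\nu_\varphi$-measure $\epsilon$.

The environment is stationary. By the Markov property, a guest survives to time $ls$ with probability at most $2^{-l}+2\epsilon$. Taking $l=\lceil C\Lambda\rceil$ shows that $\nu_\varphi(Q_{t_0}(i,\cdot))$ is negligible.

Adding the particles of $\xi$ one at a time gives $\Delta_{t_0}(\xi)\le\sum_i\xi(i)Q_{t_0}(i,\xi)$. Since $\nu_\varphi(\xi(i)^2)\le CB^2$, Cauchy–Schwarz proves the first claim. Decreasing the arrival rates decreases $Q_{t_0}$, which proves the second. ∎

Only finitely many fixed pairs $(K,\beta)$ occur in each proof, and we take $t_0$ large enough for all of them.

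## 4. Preliminary lemmas II: draining and filling

From now on $G$ and $\Delta_t$ refer to the basic open network, unless stated otherwise. Let $d^\circ_t(\eta)$ be its distance from $\nu$ at time $t$ when started from $\eta$. Comparing with the process started empty gives
$$d^\circ_t(\eta)\le\Delta_t(\eta)+\nu(\Delta_t),\tag{4.1}$$
and the last term is negligible for $t\ge t_0$. We write $\langle z,h\rangle=\sum_iz(i)h(i)$.

**Lemma 4.1.** *Fix $K\ge1$. The constants below do not depend on $\beta$ or $L$.*

*(i) Let $\varphi\ge\omega$ be $(K,\beta)$-regular, with $\beta\ge1/(2m)$, either on $V^\circ$ or on $V^\circ\setminus\{j\}$ with $j$ left empty. Then $\nu_\varphi(\Delta_t)$ is negligible for $t\ge2t_0+C\kappa B\Lambda/\beta$.*

*(ii) Let $0<L\le2m$. Suppose $|z|\le KL$ and $\kappa_k\langle z,h_k\rangle\le\kappa L$ for all $k$, as is the case when $|z|\le L$. Then $\Delta_t(\xi+z)\le\Delta_{t_0}(\xi)$, up to a negligible error, for*
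$$t\ge\kappa\big(L+C\sqrt{LB\Lambda}+CB\Lambda^2\big).$$

*Proof.* (i) Write a sample of $\nu_\varphi$ as $\xi+z$, where $z\ge0$ and $\xi$ has law $\nu$ on the same sites. By Lemma 2.1, $|z|\le L':=CB\Lambda/\beta$ outside a negligible event. That event contributes negligibly, by Cauchy–Schwarz and the bound $\Delta_t(\eta)\le|\eta|$.

Otherwise take $s=2\kappa L'$. By (2.3), $\psi=\omega+Gz/s$ is $(1,1/2)$-regular. By (3.1),
$$\Delta_{2t_0+s}(\xi+z)\le\Delta_{t_0}(\xi)+\nu_\psi(\Delta_{t_0}).$$
Both terms have negligible expectation by Lemma 3.4.

(ii) Take $\beta=\min\{1/2,\sqrt{B\Lambda/L}\}$ and $s=\kappa L/(1-\beta)$. Since
$$(Gz)_k=R_k\langle z,h_k\rangle\le\kappa L\min\{Ka,\delta_k\},$$
the potential $\omega+Gz/s$ is $(K,\beta)$-regular. Apply (3.1) with $t'=t_0$, and then (i). The total time is at most $\kappa(L+2\beta L+CB\Lambda/\beta)+3t_0$. ∎

**Lemma 4.2.** *Start the closed network from $\eta$, and suppose $\eta\le\eta'$ on $V^\circ$. Its distance from $\pi_m$ at time $t+t_0$ is at most $d^\circ_t(\eta')$, up to a negligible error.*

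*Proof.* The basic open network $\eta'_s$ dominates $\eta_s$ on $V^\circ$. Let $\zeta$ be the basic open network started empty at time $t$. Consider the event that $|\eta'_s|<m$ throughout $[t,t+t_0]$ and that $\eta'_{t+t_0}=\zeta_{t+t_0}$.

If $\eta'_t$ had law $\nu$, this event would fail with probability at most
$$(1+\omega c_ot_0)\,\nu(|\xi|\ge m-1)+\nu(\Delta_{t_0}),$$
which is negligible by (2.1). So it fails with probability at most $d^\circ_t(\eta')$ plus a negligible term.

On the event, $o$ is never empty during $[t,t+t_0]$. Hence $\zeta_s\le\eta_s\le\eta'_s$ on $V^\circ$, and $\eta_{t+t_0}=\zeta_{t+t_0}$ there. The law of $\zeta_{t+t_0}$ is at negligible distance from $\nu$, and so from $\pi_m$. ∎

These two lemmas would give the upper bound with $m$ in place of $M$. To obtain $M$ we must show that the background fills quickly, even though $o$ may be empty for part of the time.

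For the closed network with any number of particles, let
$$J^k_t(\eta)=\omega_k\,\mathbb E_\eta\int_0^t\mathbf 1\{\eta_s(k)=0\}\,ds.$$

**Lemma 4.3.** *Fix $k$ and $t$, and put $I_i(\eta)=J^k_t(\eta)-J^k_t(\eta+e_i)$. Then $I_i$ is nonnegative and nonincreasing in $\eta$. For $i\ne k$,*
$$I_i\le\sum_lp(i,l)I_l,\qquad 0\le I_k-I_i\le R(k,i).$$

*Proof.* A guest alone at $k$ leaves at rate $\omega_kc_k$. So $c_kI_i$ is the expected number of steps out of $k$ made by time $t$ by a guest started at $i$. This gives the sign and the monotonicity. Letting the guest make its first step at once gives the first displayed inequality.

A guest from $i$ becomes a delayed guest from $k$ when it reaches $k$, so $I_i\le I_k$. A guest from $k$ makes on average at most $c_kR(k,i)$ steps out of $k$ before it becomes a delayed guest from $i$. This gives the remaining bound. ∎

Thus adding particles decreases $J^o_t$, and moving one particle changes it by at most $R$.

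**Lemma 4.4.** *Let $u=(\omega-a)^+$. For every initial state of the closed network there are a deterministic time $t_*\le C\kappa B\Lambda^3$ and a coupling of $\eta_{t_*}$ with $\xi\sim\nu_u$ on $V^\circ$ such that*
$$\mathbb E|(\xi-\eta_{t_*})^+|\le CB\Lambda^2.$$
*Consequently $z=(\eta_{t_*}-\xi)^+$, taken on $V^\circ$, satisfies $\mathbb E(|z|-M)^+\le CB\Lambda^2$.*

*Proof.* The last statement follows from Lemma 2.1, because $|z|\le m-|\xi|+|(\xi-\eta_{t_*})^+|$. The first is trivial if $u=0$, so assume $u=\omega-a>0$.

Retain each ring at $o$ with probability $u/\omega$. Let $\xi_t$ be the stationary open network fed by the retained rings. In this proof $F$, $Q$ and $\Delta$ refer to that network. Put
$$H(t)=\mathbb E|(\xi_t-\eta_t)^+|,\qquad \iota(t)=\omega\,\mathbb P(\eta_t(o)=0).$$
We bound each of these in terms of the other.

First extend $\xi_s$ to a configuration $\hat\xi$ on $V$, by placing at $o$ an independent geometric number of particles with mean $u/a\le B$. The law of $\hat\xi$ is a mixture of the $\pi_l$, so it is stationary for the closed dynamics, and $\mathbb EJ^o_t(\hat\xi)=at$.

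If $|\hat\xi|\le m$, we can make $\eta_s$ dominate $\hat\xi$ by moving at most $|(\xi_s-\eta_s)^+|+\hat\xi(o)$ particles. The event $|\hat\xi|>m$ is negligible, so by (2.1) its probability is at most $a/\omega$. On it we use $J^o_t\le\omega t$. Lemma 4.3 now gives
$$\int_s^{s+t}\iota\le R\,(H(s)+B)+2at.\tag{4.2}$$

Next let $\zeta$ start empty at time $s$, and feed it only with those retained rings that find $\eta(o)>0$. Then $\zeta\le\xi$ and $\zeta\le\eta$, so $H(t)\le\mathbb E|\xi_t|-\mathbb E|\zeta_t|$. Dynkin's formula for $F_{t-r}(\zeta_r)$, together with the monotonicity of $Q$, gives
$$H(t)\le\nu_u(\Delta_{t-s})+u\int_s^t\mathbb E\Big[\mathbf 1\{\eta_r(o)=0\}\sum_kq_kQ_{t-r}(k,\xi_r)\Big]dr.$$
The sum is always at most $c_o$. By Lemma 3.3 with $\alpha=uq$ and $v=aq$, outside a negligible event it is at most $w(t-r)$, where
$$w(r)=\min\{c_o,\ C_1B\Lambda/(ar)\}.$$
Let $t_1=C_2\kappa B\Lambda^2\ge t_0$. Using (2.1) for the exceptional event, we get
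$$H(t)\le C+\int_s^t\iota(r)w(t-r)\,dr,\qquad s+t_1\le t\le s+2t_1.\tag{4.3}$$
Since $a\kappa=R$, for $C_2$ large we have
$$\int_0^{2t_1}w\le\frac{C_1B\Lambda}{a}\big(1+\log(2C_2c_oR\Lambda)\big)\le\frac{C_2B\Lambda^2}{2a}=\frac{t_1}{2R}.$$
Average (4.3) over $t$ and insert (4.2). We find a $t\in[s+t_1,s+2t_1]$ with
$$H(t)\le\tfrac12H(s)+CB\Lambda^2.$$
Since $H(0)\le m$, at most $C\Lambda$ iterations complete the proof. ∎

## 5. Asymptotic evaluation of the mixing time

Fix $k\ne o$. We count the particles that will be at $k$ before they are next at $o$. Exponential moments of such counts are the Lyapunov functions of [IT].

To each ring at $o$ or $k$, attach a whole path of the routing chain, up to its next visit to $\{o,k\}$. The departing particle, if there is one, follows this path. Give such paths also to the particles initially outside $\{o,k\}$, and serve each site in order of arrival. This does not change the law of $\eta_t$.

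Let $N_t$ be the number of particles that are at $k$ or on a path ending at $k$. The untravelled parts of the paths are fresh routing chains. So, given $\eta_t$, the variable $N_t$ has the law of $N(\eta_t)$, the number of particles kept when each particle at $i$ is kept independently with probability $h_k(i)$.

A ring at $o$ whose path ends at $k$ is *forward*. A ring at $k$ whose path ends at $o$ is *backward*. These form independent Poisson processes with rates $\omega/R_k$ and $\omega_k/R_k$. Let $S_t$ be the number of backward rings minus the number of forward rings up to time $t$. Then
$$\mathbb ES_t=t/\kappa_k,\qquad \operatorname{Var}S_t=(1+2\rho_k)\,t/\kappa_k\le2Bt/\kappa_k,\tag{5.1}$$
and
$$N_t=N_0-S_t+U_t-U'_t.\tag{5.2}$$
Here $U_t$ and $U'_t$ count the spare backward and spare forward rings. In the closed network $\mathbb EU_t=J^k_t/R_k$ and $\mathbb EU'_t=J^o_t/R_k$. In the basic open network $U'=0$.

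For the rest of this section, $k=j$ and $h=h_j$.

**Lemma 5.1.** *For $t\le2\kappa M$, we have $d(t)\ge\mathbb P(S_t<M-CB\Lambda)$, up to a negligible error.*

*Proof.* Let $m'=\lceil\sum\rho_k+C_1B\Lambda\rceil\le m$, with $C_1$ large. Start from a sample of $\pi_{m'}$, with $m-m'$ extra particles at $j$. By monotonicity, the probability that $o$ is empty at any given time is at most $\pi_{m'}(\eta(o)=0)$, which is negligible by Lemma 2.1. The expected number of forward rings is at most $2M\rho_j$, so $\mathbb EU'_t$ is negligible.

By Lemma 2.1 and (5.2), outside a negligible event,
$$N_t\ge\langle\rho,h\rangle+M-CB\Lambda-S_t.$$
Under $\pi_m$, on the other hand, $N(\eta)\le\langle\rho,h\rangle+CB\Lambda$ outside a negligible event. Passing from $\eta$ to $N(\eta)$ cannot increase total variation distance, and the lemma follows. ∎

*Proof of Theorem 1.* The lower bound follows from Lemma 5.1, (5.1) and Chebyshev's inequality.

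For the upper bound, Lemma 4.4 gives $\eta_{t_*}\le\xi+z$ on $V^\circ$. With probability at least $1-\varepsilon/2$ we have $|z|\le L:=\min\{m,M+CB\Lambda^2\}$. Since $\xi$ is stochastically below $\nu$, $\mathbb E\Delta_{t_0}(\xi)$ is negligible. Condition on $(\eta_{t_*},\xi)$, and apply Lemma 4.1(ii), (4.1) and Lemma 4.2. The distance from $\pi_m$ is less than $\varepsilon$ at time
$$t_*+\kappa\big(L+C\sqrt{LB\Lambda}+CB\Lambda^2\big)+t_0\le\kappa\big(M+C\sqrt{MB\Lambda}+CB\Lambda^3\big).\qquad∎$$

*Proof of Theorem 2.* Since $W^2\le2MB$, the hypotheses imply $B\Lambda^6=o(M)$ and $W=o(M)$. Let $t=\kappa(M+xW)$. By (5.1) and the central limit theorem,
$$\mathbb P(S_t\le M+o(W))\to\Phi(-x).\tag{5.3}$$
Lemma 5.1 therefore gives the lower bound.

For the upper bound take $\xi,z$ from Lemma 4.4. With probability tending to 1, $|z|\le L:=M+B\Lambda^3$. Condition on such $(\xi,z)$. From now on $\eta_r$ denotes the basic open network started from $\xi+z$. By Lemma 4.2 and the continuity of $\Phi$, it suffices to show that its distance from $\nu$ at time $t+o(\kappa W)$ is at most $\Phi(-x)+o(1)$.

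If $\langle z,h\rangle\le(1-\vartheta/2)L$, then Lemma 4.1(ii) applies with $(1-\vartheta/2)L$ in place of $L$, and the distance at time $t$ tends to 0. So assume $\langle z,h\rangle>(1-\vartheta/2)L$.

*Step 1: removing $j$.* On $D'=V\setminus\{o,j\}$, the process $\eta_r$ is dominated by the open network in which both $o$ and $j$ are inexhaustible. We mark quantities of that network by primes. By (2.2), its potential is $\varphi=\omega+g(j,\cdot)/\kappa$, because this expression takes the value $\omega_j$ at $j$.

Put $s=(1-\vartheta/2)\kappa L$ and $\psi=\varphi+G'z/s$. The identity $g(i,k)=g'(i,k)+h(i)g(j,k)$ gives
$$\psi_k=\omega+\frac{(Gz)_k}{s}+g(j,k)\Big(\frac1\kappa-\frac{\langle z,h\rangle}{s}\Big)\le\omega+\frac{R_k}{(1-\vartheta/2)\kappa}.$$
Since $\kappa_k\le(1-\vartheta)\kappa$, both $\varphi$ and $\psi$ are $(2,\vartheta/2)$-regular. By Lemma 3.4 and Markov's inequality, we may assume that $\Delta_{t_0}(\xi)$ and $\Delta'_{t_0}(\xi)$ are negligible.

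*Step 2: the particles outside $j$.* For an integer $\ell$, consider $f(\eta)=\mathbb E(N(\eta)-\ell)^+$ on configurations on $D'$. We have $\nabla_if=h(i)\,\mathbb P(N(\eta)\ge\ell)$, so $f\in\mathcal C$. Apply Lemma 3.2 with $t'=t_0$, then Lemma 2.1 and the Poisson tail bound for $|y|$. For each $r\in[t_0,t]$, outside a negligible event,
$$N_r-\eta_r(j)\le\langle\rho,h\rangle+\Big(1-\frac{r-t_0}{s}\Big)^+L+C\big(B\Lambda+\sqrt{M\Lambda}\big).\tag{5.4}$$
The expected number of backward rings up to time $t$ is at most $2MB$. By the compensation formula, with probability tending to 1, (5.4) holds just before every backward ring in $[t_0,t]$.

Let $s_1=(1-\vartheta/4)\kappa M$, which eventually exceeds $s+2t_0$. For $r\ge s_1$, (3.1) and Lemma 3.4 show that $\Delta'_r(\xi+z)$ is negligible. Let $t_2=C\kappa B\Lambda^2$. By Lemma 4.1(i),
$$\mathbb E\,\Delta_{t_2}(\eta_r|_{D'})\le\Delta'_r(\xi+z)+\nu_\varphi(\Delta_{t_2})\quad\text{is negligible.}\tag{5.5}$$

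*Step 3: exhausting the pile.* Let $\sigma$ be the time of the first spare backward ring after $s_1$. The paths of spare rings are never used, so $\sigma$ is a randomized stopping time for $\eta$. At time $\sigma$ the site $j$ is empty. Summing (5.5) over backward rings shows that $\mathbb E[\Delta_{t_2}(\eta_\sigma);\sigma\le t]\to0$. By the strong Markov property and (4.1),
$$d^\circ_{t+t_2}(\xi+z)\le\mathbb P(\sigma>t)+o(1).$$

Suppose $\sigma>t$. Let $r$ be the time of the last spare backward ring in $[t_0,s_1]$, or $r=t_0$ if there is none. With probability tending to 1,
$$N_r\le\langle\rho,h\rangle+(1-r/s_1)M+o(W).$$
For a spare ring this follows from (5.4). For $r=t_0$ it holds because, outside a negligible event, $\eta_{t_0}$ exceeds a sample of $\nu$ by at most $L$ particles.

By (5.2), $N_t=N_r+S_r-S_t$. Comparison with the process started empty gives $N_t\ge\langle\rho,h\rangle-CB\Lambda$ outside a negligible event. Therefore, apart from an event of vanishing probability, $\sigma>t$ implies
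$$S_t\le M+o(W)+\sup_{r\ge0}\Big(S_r-(1+\vartheta/4)\frac r\kappa\Big).$$
Apply Kolmogorov's inequality and (5.1) for $r/\kappa\in[0,y]$, and for $r/\kappa\in[2^ly,2^{l+1}y]$ with $l\ge0$. The supremum exceeds $y$ with probability at most $CB/y$, so it is $o(W)$ in probability. By (5.3), $\mathbb P(\sigma>t)\le\Phi(-x)+o(1)$. ∎

## 6. Random rates

In this section $O(\cdot)$ and $o(\cdot)$ are meant in probability. Let $x_i=\omega_i-b$, with order statistics $x_{(1)}\le x_{(2)}\le\cdots$, ties being broken at random. By (a), the variables $(An)^{1/\gamma}x_{(l)}$ converge jointly in law to $\Gamma_l^{1/\gamma}$. The locations of the ranked values form a uniform permutation, independent of the values.

**Lemma 6.1.** *Let $0<\theta\le1$ and $\theta<\gamma-1$. Then*
$$\sum_{k\ne o}|\rho_k-b/x_k|=o(n),\qquad M/n\to\lambda-\lambda_c,\qquad B=O(na^\theta).$$

*Proof.* As in [GTW, Lemmas 3.4 and 3.6], we use that $x_{(1)}/x_{(2)}$ stays away from 1. Since $\delta_k\ge x_k(1-x_{(1)}/x_{(2)})$, we have $1/\delta_k=O(1)/x_k$ uniformly in $k\ne o$. Hence
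$$|1/\delta_k-1/x_k|=\frac{x_{(1)}}{\delta_kx_k}=O(1)\,x_{(1)}^\theta x_k^{-1-\theta}.$$
Also $B\le\sum_k(1+\omega/\delta_k)(a/\delta_k)^\theta$. Since $\omega\to b$ and $\mathbb Ex_i^{-1-\theta}<\infty$, all three claims follow from the law of large numbers. ∎

**Lemma 6.2.** *Under (b′), $a=O(n^{-1/\gamma})$. Under (b), $a=O(n^{-1/(2\gamma^2)})$. In both cases $\Lambda=O(\log n)$.*

*Proof.* Condition on $o$. Suppose that $\ell\to\infty$ sites have $R_k\ge R/2$. One of them has rank $O(n/\ell)$, and for that site $a\le2\delta_k=O(\ell^{-1/\gamma})$. Let $k_*$ be a site with $R_{k_*}=R$.

The commute time of the routing chain between $i$ and $k$ equals $R(i,k)\sum_lc_l$ ([AF], Chapter 2), so $R(\cdot,\cdot)$ is a metric. Under (b′), the open balls of radius $R/2$ about $o$ and $k_*$ are disjoint and have equal size. Thus $\ell\ge n/2$, which settles this case.

Under (b), put $\psi_k=g(k_*,k)\le R_k$ and $\psi_o=0$. Then $\psi_{k_*}=R$, and (2.2) and balance give
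$$\sum_{i,k}c(i,k)(\psi_i-\psi_k)^2=2R.$$
Follow a self-avoiding path from $k_*$ to $o$ until $\psi$ first drops to $R/2$ or below. If this takes $\ell'$ steps, Cauchy–Schwarz gives $(R/2)^2\le2KR\ell'$. Hence $\ell\ge\ell'\ge R/(8K)$. In particular $R\le8Kn$, so $\Lambda=O(\log n)$.

If $R>n^{1/(2\gamma)}$, the bound on $a$ follows from the first paragraph. Otherwise use $R_k\ge1/c_o\ge1/K$, which gives $a\le KR\delta=O(n^{-1/(2\gamma)})$. ∎

*Proof of Theorem 3.* The two lemmas give $B\Lambda^3=o(M)$, so the first statement follows from Theorem 1.

Now assume (b′) and $\gamma<3$. We may choose $\theta>(\gamma-1)/2$ in Lemma 6.1, and then $B=O(n^{1-\theta/\gamma})$. Since $\rho_j\ge\omega/a$, we have $1/W=O(n^{-(1+1/\gamma)/2})$. Hence $B\Lambda^3+\sqrt{M\Lambda}=o(W)$.

It remains to check the separation hypothesis. A site with $\kappa_k\ge\kappa/2$ has $\delta_k\le2a$, so its rank is $O(1)$. For sites $k,l$ of two fixed ranks, $\kappa_k/\kappa_l=(R_k/R_l)(\delta_l/\delta_k)$. The two factors are independent, and the logarithm of the second converges to a continuous law. So the probability that separation fails tends to 0 as $n\to\infty$ and then $\vartheta\to0$. Theorem 2 applies. ∎

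For flat initial states we need one more estimate. Let $\epsilon_n=n^{-(1+1/\gamma)/2}$, so that $\epsilon_n=o(\delta)$ and $1/\epsilon_n=o(n)$. Put $\delta_o=0$.

**Lemma 6.3.** *On the cycle, if $\eta$ is flat, then $J^k_t(\eta)\le(\delta_k+\epsilon_n)t+o(Rn)$, uniformly in $k$ and $t$.*

*Proof.* Let $\tilde J(y)$ be the expectation of $J^k_t$ under independent Poisson occupation numbers with means $y_i$. Then $\partial_i\tilde J=-\mathbb EI_i$. By Lemma 4.3, $J^k_t$ and $\tilde J$ are nonincreasing and convex in each coordinate.

The same lemma gives $c_+(I_{i+1}-I_i)\ge c_-(I_i-I_{i-1})$ for $i\ne k$. So, going around the cycle from $k$, the sequence $I_i$ first decreases and then increases. Its total variation is at most $2R$.

Let $u=\omega-\epsilon_n$ and $r_i=u/(\omega_i-u)$ for $i\in V$. Then $r_o=o(n)$, and $r_i=(1+o(1))\rho_i$ uniformly for $i\ne o$. By Lemma 6.1 and the law of large numbers, the sums of $r_i-\lambda_c$ over arcs are uniformly $o(n)$.

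Add a constant to $r$ to obtain $r'\ge r$ with total mass $m$. The sums of $\eta-r'$ over arcs are then $o(n)$, and the total sum is 0. Summation by parts gives $|\tilde J(\eta)-\tilde J(r')|=o(Rn)$. By Jensen's inequality and monotonicity,
$$J^k_t(\eta)\le\tilde J(\eta)\le\tilde J(r)+o(Rn).$$

A geometric variable is a Poisson variable with an exponentially distributed mean. By Jensen's inequality again, $\tilde J(r)$ is at most the expectation of $J^k_t$ under the product geometric law with means $r$. That law is stationary, so the expectation equals $(\omega_k-u)t$. ∎

*Proof of Theorem 4.* Let $k$ lie $l$ steps ahead of $o$, and put $\bar h_k=n^{-1}\sum_ih_k(i)$. The gambler's ruin formulas give the following.

- If $c_+=c_-=1$, then $R_k=l(n-l)/n$ and $\bar h_k=1/2$.
- If $c_+>c_-$, then $R_k\le1/(c_+-c_-)$, with equality in the limit $l,n-l\to\infty$, and $\bar h_k=l/n+O(1/n)$.

For the sites of ranks $2,3,\dots$, the pairs $(l/n,\,n^{1/\gamma}\delta_k)$ converge jointly in law to $(\Theta_2,Z_2),(\Theta_3,Z_3),\dots$. Since $\kappa_k\le R/\delta_k$, sites of large rank do not affect the maxima. The worst-case statements now follow from Theorem 3.

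For flat $\eta$ it suffices to prove $t_{\rm mix}(\eta;\varepsilon)/T\to1$, where
$$T=M\max_k\kappa_k\bar h_k.$$
Note that $\kappa M/T=O(1)$. Each $h_k$ has total variation 2, so summation by parts gives, uniformly in $k$,
$$\langle\eta,h_k\rangle-\langle\rho,h_k\rangle=M\bar h_k+o(n).\tag{6.1}$$
Fix a small $\epsilon>0$. There are $O(1)$ sites with $\kappa_k\ge\epsilon\kappa$, and they satisfy $R/R_k\le a/(\epsilon\delta)=O(1)$.

For the lower bound, take the site $k$ attaining $T$, for which likewise $R/R_k=O(1)$, and let $t=(1-\epsilon)T$. Lemma 6.3 gives $\mathbb EU'_t=J^o_t(\eta)/R_k=o(n)$. By (5.1), (5.2) and (6.1),
$$N_t\ge\langle\rho,h_k\rangle+\epsilon M\bar h_k-o(n).$$
In equilibrium the count is $\langle\rho,h_k\rangle+o(n)$. So the distance at time $t$ tends to 1.

For the upper bound, take $t_*=o(\kappa n)$, $\xi$ and $z$ from Lemma 4.4. If $\kappa_k\ge\epsilon\kappa$, then Lemma 6.3 gives $\mathbb EU_{t_*}=o(n)$. By (5.1) and (5.2), $\langle\eta_{t_*},h_k\rangle\le\langle\eta,h_k\rangle+o(n)$. Since $z=\eta_{t_*}-\xi+(\xi-\eta_{t_*})^+$, Lemmas 2.1 and 4.4 and (6.1) give
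$$\langle z,h_k\rangle\le M\bar h_k+o(n).$$
For the other sites, $\kappa_k\langle z,h_k\rangle\le\epsilon\kappa m$, which is below $T$ with probability close to 1 when $\epsilon$ is small. Thus Lemma 4.1(ii) applies with $\kappa L=(1+\epsilon)T$ and $K=O(1)$. By (4.1) and Lemma 4.2, the distance at time $(1+2\epsilon)T$ tends to 0 on that event. Letting $\epsilon\to0$ completes the proof. ∎
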